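# Circular sorting: short proofs and an explicit extremal permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t(n)$ be the worst-case number of transpositions needed to sort $n$ labels on a circle. Bastide, Bishnoi, Groenland, Gijswijt and Joshi proved upper and lower bounds on $t(n)$ which together give $t(3p)=3p-3$ for every prime $p$. We give short, self-contained proofs of their two main theorems at full strength. Their hardest step is an existence argument based on the rank of a circulant matrix over a finite field. We replace it by an explicit permutation, whose cycles are found by one change of variable.

## 1. Introduction

The *shifts* of a permutation $\pi$ of $\mathbb Z_n$ are the permutations $\pi+k\colon x\mapsto\pi(x)+k$, for $k\in\mathbb Z_n$. (Using $x\mapsto\pi(x+k)$ instead gives conjugate permutations.) Let $\operatorname{cyc}(\sigma)$ be the number of cycles of $\sigma$, counting fixed points. Sorting $\sigma$ takes $n-\operatorname{cyc}(\sigma)$ transpositions, so the circular sorting number is

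$$t(n)=n-c(n),\qquad\text{where}\quad c(n)=\min_\pi\max_k\operatorname{cyc}(\pi+k).$$

### Previous results

Adin, Alon and Roichman [1] introduced $t(n)$. They proved that

$$n-\lceil e(\ln n+1)\rceil\le t(n)\le n-2\qquad(n\ge2),$$

and that $t(q^k)\ge q^k-k-1$ for odd primes $q$. They conjectured that $t(n)\le n-3$ for all composite $n$.

The main results of Bastide, Bishnoi, Groenland, Gijswijt and Joshi [2, Theorems 3 and 4, Corollary 5] are the following.

**Theorem 1.**

- **(a)** If $n\ge4$ is divisible by $2$ or $3$, then $t(n)\le n-3$.
- **(b)** If $p,q$ are odd primes and $q-1\mid p-1$, then $t(pq)\ge pq-3$.
- **(c)** If $p,q$ are odd primes, then $t(pq)\ge pq-5$.
- **(d)** If $m,n\ge2$, then $t(mn)\ge n\,t(m)+t(n)$.
- **(e)** For every prime $p$, we have $t(3p)=3p-3$.

I know of no earlier proof other than that in [2]. The later paper [3] treats the analogous problem in the alternating group.

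### What is new

Most of the work in [2] goes into (b), which supplies the lower bound in (e) for odd $p$. That proof writes residues in mixed radix and tracks carries through a $(p-1)$-fold composition. This reduces the problem to avoiding $p$ affine hyperplanes in $\mathbb F_q^{\,p}$. The rank of their coefficient matrix is computed by Fourier diagonalisation over an extension field, and column reduction then shows that a suitable point exists.

We use maps of the same shape, $(x,y)\mapsto(ax,\,gy+b(x))$, but in Chinese remainder coordinates. There are then no carries, and a suitable $b$ can be written down.

**Theorem 2.** Let $p>q$ be odd primes with $q-1\mid p-1$. Let $a$ and $g$ be primitive roots modulo $p$ and $q$ respectively. Define $\chi\colon\mathbb Z_p\to\mathbb Z_q$ by $\chi(a^i)=g^i$ and $\chi(0)=0$, and put

$$b(x)=\begin{cases}\chi(x)&\text{if }p\not\equiv1\pmod q,\\ \chi(x)+\chi(x+1)&\text{if }p\equiv1\pmod q.\end{cases}$$

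Then every shift of the permutation

$$\pi(x,y)=(ax,\;gy+b(x))$$

of $\mathbb Z_p\times\mathbb Z_q\cong\mathbb Z_{pq}$ has exactly three cycles, of lengths $1$, $q-1$ and $q(p-1)$.

For $q=3$ we have $g=-1$, and $\chi$ is the Legendre symbol. The proof uses no matrices, field extensions or Fourier transforms. It also gives a new bound for $t(pq^k)$ (Section 6).

For (a) we keep the link with strong complete mappings found in [2], and the sum-of-squares idea of Hurwitz and Pólya [4]. We do not quote Pólya's theorem: one congruence replaces the separate arguments for the primes $2$ and $3$. For (c) and (d) the constructions are those of [2], and only the verifications are shorter.

The only results assumed are the Chinese remainder theorem and the existence of primitive roots modulo odd prime powers.

## 2. The upper bound

**Proof of Theorem 1(a).** Let $n\ge4$, and suppose that every shift of $\pi$ has at most two cycles. We show that $6\mid n^2-1$, so that neither $2$ nor $3$ divides $n$.

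No shift has two fixed points. Hence $x\mapsto\pi(x)-x$ is a bijection, and so every shift has a fixed point.

If $\pi(x)+x=\pi(y)+y$ with $x\ne y$, then the shift by $y-\pi(x)$ swaps $x$ and $y$. It also has a fixed point, so it has at least three cycles, as $n\ge4$. Hence $x\mapsto\pi(x)+x$ is a bijection too.

Put $Q(z)=z(n-z)$. Since $Q(z+n)=Q(z)-2nz$, this defines a map $\mathbb Z_n\to\mathbb Z_{2n}$. Expanding gives

$$Q(u+v)+Q(u-v)\equiv2Q(u)+2Q(v)\pmod{2n}.$$

Take $u=\pi(x)$ and $v=x$, and sum over $x$. Each of the four arguments runs through $\mathbb Z_n$. So $2S\equiv4S\pmod{2n}$, where

$$S=\sum_{z=0}^{n-1}z(n-z)=n\cdot\frac{n^2-1}{6}.$$

Thus $n\mid S$, that is, $6\mid n^2-1$. ∎

## 3. The explicit construction

We use one observation from [1].

**Affine maps.** Let $g$ be a primitive root modulo an odd prime power $q^k$. Then *every map $y\mapsto gy+s$ on $\mathbb Z_{q^k}$ has exactly $k+1$ cycles.* Indeed, $1-g$ is a unit, and moving the origin to the fixed point $s/(1-g)$ turns the map into $y\mapsto gy$. The cycles of this map are the sets $q^i\,\mathbb Z_{q^k}^\times$ for $0\le i\le k$.

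In particular,

$$c(q^2)\le3\quad\text{for every odd prime }q.\tag{1}$$

**Proof of Theorem 2.** The map $\chi$ is well defined and multiplicative, because $g^{p-1}=1$. Since $\chi(ax)=g\chi(x)$ and $g\ne1$, we have $\sum_x\chi(x)=0$. For $v\ne0$, as $x$ runs through $\mathbb Z_p^\times$, the element $1+v/x$ runs through $\mathbb Z_p\setminus\{1\}$. This gives the classical identity

$$\sum_{x\ne0}\frac{\chi(x+v)}{\chi(x)}=\sum_{x\ne0}\chi(1+v/x)=\begin{cases}p-1&\text{if }v=0,\\-1&\text{if }v\ne0.\end{cases}\tag{2}$$

Consider the shift $\pi+(r,s)$. Put $d=r/(1-a)$, and move the origin to $(d,\,s/(1-g))$. The shift becomes

$$(x,y)\mapsto(ax,\;gy+b(x+d)).$$

On the points with $x=0$ this is an affine map of slope $g$. It has two cycles there, of lengths $1$ and $q-1$.

On the points with $x\ne0$, use the coordinate $z=gy/\chi(x)$ in place of $y$. Since $\chi(ax)=g\chi(x)$, the map becomes

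$$(x,z)\mapsto\Bigl(ax,\;z+\frac{b(x+d)}{\chi(x)}\Bigr).$$

In $p-1$ steps, $x$ goes once round $\mathbb Z_p^\times$, and $z$ increases by

$$T=\sum_{x\ne0}\frac{b(x+d)}{\chi(x)}.$$

By (2), we have $T\in\{p-1,\,-1\}$ if $p\not\equiv1\pmod q$, and $T\in\{p-2,\,-2\}$ if $p\equiv1\pmod q$. In either case $T\ne0$ in $\mathbb Z_q$. So all $q(p-1)$ points with $x\ne0$ lie on one cycle. ∎

**Proof of Theorem 1(b).** The hypothesis gives $p\ge q$. Apply Theorem 2 if $p>q$, and (1) if $p=q$. ∎

**Proof of Theorem 1(e).** The upper bound is (a). For odd $p$, the lower bound is (b) with $q=3$. For $p=2$, take the permutation of $\mathbb Z_6$ with values $0,1,3,5,2,4$, listed in [2]. Its shifts by $0,\dots,5$ are

$$(0)(1)(2354),\quad(01243)(5),\quad(025)(13)(4),$$
$$(032)(145),\quad(04)(152)(3),\quad(05341)(2).$$

Each has at most three cycles. ∎

## 4. The other lower bounds

Suppose that a permutation $\sigma$ permutes disjoint sets $B_1,\dots,B_\ell$ cyclically. Each cycle of $\sigma$ in their union visits $B_1$ once every $\ell$ steps. So these cycles correspond bijectively to the cycles of the *return map* $\sigma^\ell|_{B_1}$.

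**Proof of Theorem 1(c).** By (1) and symmetry, we may assume $p>q$. Let $a,g$ be primitive roots modulo $p,q$. Choose $j\in\{0,\dots,q-2\}$ with $p+j\equiv3\pmod{q-1}$. Put $\gamma(x)=g^2$ for $j$ elements $x\in\mathbb Z_p$, and $\gamma(x)=g$ for the rest. Then $\prod_x\gamma(x)=g^3$.

The shifts of $(x,y)\mapsto(ax,\gamma(x)y)$ on $\mathbb Z_p\times\mathbb Z_q$ are the maps

$$(x,y)\mapsto(ax+r,\;\gamma(x)y+s).$$

Such a map preserves one column $\{d\}\times\mathbb Z_q$ and permutes the other columns cyclically. The two return maps are affine, with slopes $\gamma(d)$ and $g^3/\gamma(d)$. These are $g$ and $g^2$ in some order.

The map of slope $g$ has two cycles, and the map of slope $g^2$ has at most three. The latter is trivial for $q=3$. For $q>3$ we have $g^2\ne1$, so the map is conjugate to $y\mapsto g^2y$, whose cycles are $\{0\}$, the nonzero squares and the nonsquares. Hence $c(pq)\le5$. ∎

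**Proof of Theorem 1(d).** Let $\alpha$ and $\beta$ attain $c(m)$ and $c(n)$, and regard $\alpha$ as a permutation of $\{0,\dots,m-1\}$. For $0\le x<m$ and $y\in\mathbb Z_n$, define $\pi$ on $\mathbb Z_{mn}$ by

$$\pi(x+my)=\begin{cases}\alpha(0)+m\beta(y)&\text{if }x=0,\\ \alpha(x)+my&\text{if }x\ne0.\end{cases}$$

The shift $\pi+k$ permutes the residue classes modulo $m$ as $\alpha+k$ does, hence in at most $c(m)$ cycles. Each class has $n$ points, so each return map has at most $n$ cycles.

On every nonzero class, $\pi+k$ is a translation. So the return map to the zero class is, in the coordinate $y$, a shift of $\beta$, and it has at most $c(n)$ cycles. Therefore

$$c(mn)\le n\,(c(m)-1)+c(n).$$

Subtracting both sides from $mn$ gives (d). ∎

This completes the proof of Theorem 1.

## 5. Two by-products

The construction of Section 3 extends to prime powers.

**Proposition 3.** Let $p\ne q$ be odd primes and let $k\ge1$. If $q^{k-1}(q-1)\mid p-1$, then $t(pq^k)\ge pq^k-k-2$.

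*Proof.* Repeat the proof of Theorem 2 with $\mathbb Z_{q^k}$ in place of $\mathbb Z_q$, and with $g$ a primitive root modulo $q^k$. We still have $g^{p-1}=1$, and $1-g$ is a unit. So (2) and both changes of coordinates remain valid.

The points with $x=0$ now form $k+1$ cycles. The element $T$ is nonzero modulo $q$, so it generates the additive group $\mathbb Z_{q^k}$. Hence the points with $x\ne0$ again form one cycle. ∎

For example, $t(9p)\in\{9p-4,\,9p-3\}$ for every prime $p\equiv1\pmod3$. Parts (d) and (e) of Theorem 1 give only $t(9p)\ge9p-8$.

Finally, [2, Proposition 6] proves the conjectured upper bound for permutations given by polynomials. This also has a direct proof.

**Proposition 4.** If $n$ is composite and $f\in\mathbb Z_n[X]$ permutes $\mathbb Z_n$, then some shift of $f$ has at least three cycles.

*Proof.* Let $I$ be a nonzero proper ideal of $\mathbb Z_n$. The shift $f-f(0)$ has no constant term, so it fixes $0$ and maps $I$ into $I$. Being a permutation, it preserves the three nonempty sets $\{0\}$, $I\setminus\{0\}$ and $\mathbb Z_n\setminus I$. ∎
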